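# Short proofs of Demuth's theorem for Schnorr randomness and of its weak truth-table failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu and Porter proved that Demuth's theorem holds for Schnorr randomness and computable randomness, and that Turing equivalence in its conclusion cannot be replaced by weak truth-table equivalence. We prove both statements at full strength, directly from the definitions. No theorem about degrees of random reals or Kolmogorov complexity is assumed.

## 1. Results and earlier work

Demuth [2] showed that every noncomputable real that is truth-table reducible to a Martin-Löf random real is Turing equivalent to a Martin-Löf random real. The main result of Bienvenu and Porter [1, Theorems 4.3 and 5.7] answers two questions of Franklin about extending this theorem. It has a positive half and a negative half.

**Theorem A.** *If $x$ is Schnorr random and $y\le_{tt}x$ is noncomputable, then there is a computably random $z\equiv_T y$.*

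**Theorem B.** *For almost every real $a$, there is a noncomputable $b\le_{tt}a$ that does not wtt-compute any Schnorr random real.*

Martin-Löf randomness implies computable randomness, which implies Schnorr randomness, and all three hold almost everywhere. So Theorem A gives Demuth's theorem for the two weaker notions, and Theorem B refutes its wtt version for all three.

### The known proofs

The simplest earlier proofs I know are those of [1]. They combine substantial results proved separately.

For Theorem A, these are:

- conservation of Schnorr randomness under induced measures;
- the Levin–Kautz theorem [4, 12], derived in [1] from a conversion procedure, the computability of atoms, and Shen's theorem on random preimages;
- the theorem of Nies, Stephan and Terwijn [10] that non-high Schnorr random reals are Martin-Löf random, extended to computable measures;
- their theorem that every high degree contains a computably random real.

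For Theorem B, these are:

- the theorem of Martin and Kurtz that sufficiently random reals have hyperimmune degree, for which Gács's "fireworks" argument [11] gives a short proof;
- the theorem that 3-random reals are not high;
- the first Nies–Stephan–Terwijn theorem above;
- the Levin–Schnorr theorem and estimates on monotone complexity.

### What is new

The contribution is the proofs. Sections 2–4 replace both the arguments of [1] and the results they import.

**Theorem A.** We keep a two-case argument, but only ask whether one explicit point is computably random. If it is not, a single measure estimate gives a dominating function computable from $y$. This removes universal tests, random preimages, and randomness for other measures.

We then code $y$ by one rule: sort the possible next blocks by the peak capital of a martingale, and use the rank as the message. No savings transformation or separate space lemma is needed. The proof also gives $y\le_{wtt}z$, so only one direction of wtt-equivalence fails.

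**Theorem B.** We obtain $b$ by deleting from $\omega$ one random interval for each program. A counting argument and a majority argument finish the proof. Highness, Martin-Löf randomness and Kolmogorov complexity do not appear.

**Borrowed ideas.** The interval representation is that of Zvonkin–Levin and Kautz [4, 12]. Obtaining a dominating function from entry times into a test is from [10]. Lemma 1 is a theorem of [10], apart from the stated use bound. Its proof streamlines the martingale form of Kučera–Gács coding [7, 10], in which the sequence also records what is needed to rebuild the martingale. Lemma 2 is a static form of the fireworks argument [11]. Lemma 3 also follows from results on complex sets [5]. Lemma 4 can be deduced from [4, 8, 10]; we prove it directly by the majority method of [6].

## 2. Conventions

Reals are elements of $2^\omega$, identified with subsets of $\omega$. We write $\lambda$ for the uniform measure, and $[F]$ for the set of reals extending a string in $F$.

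Turing functionals print their output bits in order. A *tt-functional* is a total functional; the preimage of a cylinder under it is a clopen set that we can compute. A *wtt-functional* has a computable use bound $u$: on every oracle, it queries only positions below $u(n)$ while producing its first $n$ bits. A function $g$ is *dominating* if, for every computable $h$, we have $g(n)\ge h(n)$ for all large $n$.

A real is *Schnorr random* if it avoids $\bigcap_n U_n$ whenever the $U_n$ are uniformly effectively open, with uniformly computable measures $\lambda(U_n)\le2^{-n}$. A *martingale* is a nonnegative function on strings with $2d(\sigma)=d(\sigma0)+d(\sigma1)$. A real is *computably random* if every computable martingale is bounded on its prefixes. See [3] for background.

We use four elementary facts.

**(S)** *If $(C_n)$ is a computable sequence of clopen sets with $\lambda(C_n)\le2^{-n}$, a Schnorr random real lies in only finitely many of them.* Apply the definition to $U_k=\bigcup_{n>k}C_n$. These measures are computable because of the geometric tail bound.

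**(F)** *If $\lambda(A_n)\ge p$ for all $n$, the reals lying in infinitely many $A_n$ have measure at least $p$.* They form the intersection of the decreasing sets $\bigcup_{n>k}A_n$.

**(V)** *Along a random continuation of $\sigma$, a martingale $d$ reaches a value $\ge c>0$ with probability at most $d(\sigma)/c$.* This is Ville's inequality. Stop betting on reaching $c$; the expected capital at every later time is still $d(\sigma)$.

**(Q)** *To test computable randomness, it suffices to use positive martingales whose values are exactly computable rationals.* Given $d$, replace each increment $d(\sigma1)-d(\sigma)$ by a rational within $2^{-|\sigma|}$, and use the opposite increment for $\sigma0$. Start with rational capital at least $d(\varnothing)+3$. The new martingale is everywhere at least $d+1$.

## 3. Proof of Theorem A

**Lemma 1.** *If $y$ computes a dominating function $g$, there is a computably random $z$ with $y\le_{wtt}z\le_T y$.*

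*Proof.* Divide the bit positions into consecutive blocks, with block $n\ge0$ of length $2n+3$. Let $\ell_n$ be the first position of block $n$.

Enumerate the partial computable functions $\beta_0,\beta_1,\ldots$ from strings to $\mathbb Q\cap(-1,1)$. Regard $\beta_e$ as a betting strategy: after seeing $\sigma$, it multiplies its capital by $1+\beta_e(\sigma)$ if the next bit is $1$, and by $1-\beta_e(\sigma)$ otherwise. Put
$$
S_n=\{e<n:\ \beta_e\text{ halts within }g(n)\text{ steps on each string of length}<\ell_{n+1}\}.
$$
Gambler $e$ starts with capital $2^{-e-1}$. During block $n$, he follows $\beta_e$ if $e\in S_n$, and otherwise does not bet. The total capital $D$ of all the gamblers is a martingale with $D(\varnothing)=1$. It has the following property.

> $(*)$ From $S_0,\ldots,S_n$ alone, we can compute the exact rational value of $D$ on every string of length at most $\ell_{n+1}$.

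Indeed, all the computations needed are known to halt, so we can run them without knowing $g$. The gamblers $e\ge n$ have not yet bet, and together hold $2^{-n}$.

*Encoding.* Pack $y(n)$ and $S_{n+1}$ into the number
$$
m_n=y(n)+\sum_{e\in S_{n+1}}2^{e+1}<2^{n+2}.
$$
Suppose $\sigma=z{\upharpoonright}\ell_n$ has been defined. The *peak* of a string $\tau$ of length $2n+3$ is $\max_{\rho\preceq\tau}D(\sigma\rho)$. List these strings in order of nondecreasing peak, breaking ties lexicographically and numbering from $0$. **Let block $n$ of $z$ be entry number $m_n$.** This defines $z\le_T y$.

*Decoding.* We know that $S_0=\emptyset$. Given $S_0,\ldots,S_n$ and $z{\upharpoonright}\ell_{n+1}$, use $(*)$ to rebuild the list. The position of block $n$ in it is $m_n$, which gives $y(n)$ and $S_{n+1}$. By induction, $y\le_{wtt}z$.

*Randomness.* Let $p_n$ be the peak of the chosen block, and put $p_{-1}=1$. Every entry from number $m_n$ onward has peak at least $p_n$. These entries make up a proportion greater than $1-2^{-n-1}$ of the list. By (V),
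$$
(1-2^{-n-1})\,p_n\le D(z{\upharpoonright}\ell_n)\le p_{n-1}.
$$
Hence $D$ is bounded along $z$ by $\prod_{n\ge0}(1-2^{-n-1})^{-1}<\infty$.

Let $d$ be a martingale as in (Q), and choose $e$ with $\beta_e(\sigma)=d(\sigma1)/d(\sigma)-1$. The maximum running time of $\beta_e$ on strings of length less than $\ell_{n+1}$ is a computable function of $n$. Since $g$ is dominating, $e\in S_n$ for all large $n$. From some point on, the capital of gambler $e$ along $z$ is therefore a fixed positive multiple of $d$. That capital is at most $D$, so $d$ is bounded along $z$. ∎

**Proof of Theorem A.** Write $y=\Phi(x)$, with $\Phi$ a tt-functional. For each $s$, divide $[0,1]$ into closed intervals $I_\sigma$, indexed by the strings of length $s$ and laid end to end in lexicographic order, with lengths
$$
|I_\sigma|=\lambda\{w:\sigma\prec\Phi(w)\}.
$$
Length zero is allowed. The endpoints are dyadic rationals computable from $\sigma$, and $I_\sigma=I_{\sigma0}\cup I_{\sigma1}$. Thus $\bigcap_s I_{y\upharpoonright s}$ is a nonempty closed interval.

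The binary expansion of any non-dyadic point $q$ of this interval wtt-computes $y$. Indeed, $y{\upharpoonright}s$ is the only string $\sigma$ of length $s$ with $q\in I_\sigma$. To find it we need only $k$ digits of $q$, where $2^k$ is a common denominator of the endpoints at level $s$.

Since $y$ is noncomputable, the interval contains no non-dyadic rational. It is therefore a single point $r$.

*Case 1: $r$ is non-dyadic and its binary expansion $z$ is computably random.* We have just seen that $y\le_{wtt}z$. Also $z\le_T y$, because the intervals $I_{y\upharpoonright s}$ shrink to $r$.

*Case 2: otherwise.* There are uniformly effectively open sets $U_n\subseteq\mathbb R$, of measure at most $2^{-n}$, all containing $r$. If $r$ is dyadic, take small intervals around it. If not, take a martingale $d$ as in (Q), with $d(\varnothing)=1$, that is unbounded along the expansion of $r$. Let $U_n$ be the union of the intervals $(0.\tau,\ 0.\tau+2^{-|\tau|})$ with $d(\tau)\ge2^n$. The measure bound is (V).

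Let $U_{n,s}$ be the finite union of rational intervals enumerated into $U_n$ by stage $s$. The function
$$
g(n)=\min\{s:I_{y\upharpoonright s}\subseteq U_{n,s}\}
$$
is total and computable from $y$. Given a computable $h$, consider the computable sequence of clopen sets
$$
C_n=\{w:I_{\Phi(w)\upharpoonright h(n)}\subseteq U_{n,h(n)}\}.
$$
The measure of $C_n$ is the total length of the intervals of level $h(n)$ that lie inside $U_{n,h(n)}$. It is therefore at most $2^{-n}$. Moreover, $g(n)\le h(n)$ implies $x\in C_n$, and by (S) this happens only finitely often. So $g$ is dominating, and Lemma 1 supplies $z$. ∎

## 4. Proof of Theorem B

Say that $b\subseteq\omega$ has *long gaps* if, for every computable $h$, there are infinitely many $m$ with
$$
b\cap[m,h(m))=\emptyset.
$$
An infinite set with long gaps is noncomputable, since otherwise we could take $h(m)=1+\min\{n\in b:n\ge m\}$. (These infinite sets are the hyperimmune sets.)

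**Lemma 2.** *Almost every real tt-computes an infinite set with long gaps.*

*Proof.* Let $(\varphi_e)$ be the standard enumeration of the partial computable functions. Let $T_e(m)$ be the least $t>m$ such that $\varphi_e(m)$ halts within $t$ steps with value at most $t$. Put $T_e(m)=\infty$ if it diverges.

Partition $[e,\infty)$ into consecutive integer intervals $J_{e,0},J_{e,1},\ldots$, each of the form $[m,T_e(m))$. If one is infinite, take all later ones to be empty. The relation $T_e(m)\le n$ is decidable, and hence so is $n\in J_{e,k}$.

For a real $a$, let $k_e(a)<2^e$ be the number with binary digits $a{\upharpoonright}e$. For $j\ge1$, define
$$
b_j(a)=\omega\setminus\bigcup_{e>j}J_{e,k_e(a)}.
$$
Only indices $e\le n$ can delete $n$, so $b_j$ is a tt-functional.

The set $b_j(a)$ always has long gaps. Each total computable $h$ has infinitely many indices $e>j$, and each of them deletes an interval containing $[m,h(m))$ for some $m\ge e$.

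For fixed $n$ and $e$, at most one of the $2^e$ equally likely values of $k_e(a)$ deletes $n$. Therefore
$$
\lambda\{a:n\in b_j(a)\}\ge1-\sum_{e>j}2^{-e}=1-2^{-j}.
$$
By (F), $b_j(a)$ is infinite with probability at least $1-2^{-j}$. So for almost every $a$, some $b_j(a)$ is infinite. ∎

**Lemma 3.** *The reals that are wtt-reducible to a set with long gaps form a null set.*

*Proof.* It suffices to treat one wtt-functional $\Psi$, with use bound $u$. Let $F_m$ consist of the strings $\Psi(\sigma0^\omega){\upharpoonright}2m$, for those $\sigma$ of length $m$ for which $2m$ bits are printed. Then $\lambda([F_m])\le2^m2^{-2m}=2^{-m}$.

If $b\cap[m,u(2m))=\emptyset$, the oracles $b$ and $(b{\upharpoonright}m)0^\omega$ agree below $u(2m)$. So if $b$ has long gaps and $\Psi(b)$ is total, then $\Psi(b)$ lies in infinitely many $[F_m]$. Such reals form a null set by the Borel–Cantelli lemma. ∎

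The next lemma makes no effectivity assumption on the null set.

**Lemma 4.** *If $N$ is null, then almost no real computes a Schnorr random member of $N$.*

*Proof.* Enlarge $N$ to a Borel null set. If the lemma fails, there is a functional $\Gamma$ for which the Borel set
$$
E=\{a:\Gamma(a)\text{ is total, is Schnorr random, and lies in }N\}
$$
has positive measure. Cover $E$ by disjoint cylinders of total measure less than $2\lambda(E)$. Then $E$ fills more than half of one of them, say the one with prefix $\rho$. Replacing $\Gamma$ by $a\mapsto\Gamma(\rho a)$, we may assume that $\lambda(E)>1/2$.

For a finite set of strings $F$, let $A(F,t)$ be the clopen set of oracles on which the output of $\Gamma$ after $t$ steps extends a member of $F$. For every $n$ there is a pair $(F,t)$ with
$$
\lambda([F])\le2^{-n}\qquad\text{and}\qquad\lambda(A(F,t))>1/2.
$$
To see this, cover $N$ by cylinders with prefixes $\tau_0,\tau_1,\ldots$ and total measure at most $2^{-n}$. The increasing sets $A(\{\tau_0,\ldots,\tau_t\},t)$ cover $E$, so one of them has measure greater than $1/2$.

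Both displayed conditions are decidable. Exhaustive search therefore gives a computable sequence of such pairs $(F_n,t_n)$. By (F), the oracles lying in infinitely many $A(F_n,t_n)$ have measure at least $1/2$. Hence one of them, $a$, belongs to $E$. The Schnorr random real $\Gamma(a)$ then lies in infinitely many $[F_n]$, contradicting (S). ∎

**Proof of Theorem B.** Let $N$ be the null set of Lemma 3. By Lemmas 2 and 4, almost every $a$ tt-computes an infinite set $b$ with long gaps and computes no Schnorr random member of $N$. This $b$ is noncomputable. Every $c\le_{wtt}b$ lies in $N$ and is computable from $a$, so it is not Schnorr random. ∎

## 5. Two remarks

**Nonuniformity in Theorem A is necessary.** Miyabe [9] showed that no single Turing functional maps every Schnorr random real to a computably random real. So the two cases cannot be merged into one uniform computation of $z$ from $y$, even when $\Phi$ is the identity.

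**The explicit class of oracles in [1].** The proof there gives the conclusion of Theorem B for every Martin-Löf random $a$ of hyperimmune, non-high degree. We can recover this too, without assuming that $a$ is random.

Suppose $a$ computes a function $f$ with no computable upper bound, but computes no dominating function. Run a machine with oracle $a$ that prints $f(0),f(1),\ldots$ in unary. Let $b$ be the set of times at which it finishes a value. Then $b$ is infinite and $b\le_{tt}a$. It has long gaps: if it met $[m,h(m))$ for all $m\ge m_0$, with $h$ computable, then the iterates $h^{n+1}(m_0)$ would bound $f(n)$.

Suppose $c\le_{wtt}b$ were Schnorr random. In the notation of Lemma 3, $c$ lies in each of the uniformly effectively open sets $V_n=\bigcup_{m>n}[F_m]$, and $\lambda(V_n)\le2^{-n}$. For computable $h$, apply (S) to the finite stages $V_{n,h(n)}$. This shows that the $a$-computable function $n\mapsto\min\{s:c\in V_{n,s}\}$ is dominating, a contradiction.
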